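\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,times}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\a{{\mathfrak a}}
\def\M{{\mathfrak M}}
\def\ov{\overline}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\baselineskip=16pt

\title[Generalized Hilbert functions of hyperplane sections]
{\Large\bf Generalized Hilbert functions of hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 13D40 and 13A30; Secondary 13D45, 13H15.}

\begin{abstract}
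Let $I$ be an ideal of a Noetherian local ring $(R,\m)$ and $M$ a finite module of dimension $d$. Polini and Xie proved that the generalized Hilbert coefficients $j_0,\ldots,j_{d-2}$ survive a general hyperplane section. We find exactly which superficial elements have this property, and we treat the next coefficient and the whole series. Under a grade condition on the punctured spectrum, or under residual conditions, we show that $l$ general sections can move $j_{d-l}$ in one direction only. We give necessary and sufficient conditions for $j_{d-l}$, and for the series, to be preserved, in terms of ${\rm gr}_I(M)$ modulo its $\m$-torsion. Without hypotheses the inequality fails, even for monomial ideals. As applications we compute the series of ideals of minimal or almost minimal $j$-multiplicity, and we prove that an amenable partial system of parameters of an unmixed module with $j_1=0$ is a regular sequence, as conjectured by Goto, Hong and Vasconcelos.
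\end{abstract}

\maketitle

\section{Introduction}

In this paper we follow the generalized Hilbert function of an arbitrary ideal through a sequence of hyperplane sections, beyond the range of coefficients that are known to be preserved. The outcome is governed by the depth of one graded module.

Let $(R,\m)$ be a Noetherian local ring, $I$ an ideal, $M$ a finite module of dimension $d$, and $T=\gr_I(M)$. When $\lambda(M/IM)<\infty$, Singh's formula \cite{S} gives a complete answer (see \cite[Chapter 1]{RV}). A superficial element $x$ preserves $e_0,\ldots,e_{d-2}$ and changes $e_{d-1}$ by $(-1)^{d-1}\lambda(0:_Mx)$. It preserves the whole Hilbert series exactly when $\depth T>0$. Nishida \cite{N} recently studied this depth sensitivity for graded modules over an Artinian base.

For an arbitrary ideal one replaces $T$ by its $\m$-torsion $W=\Gamma_\m(T)$. This leads to the $j$-multiplicity $j_0$ of Achilles and Manaresi \cite{AM} and to the generalized Hilbert coefficients $j_i$ \cite{FOV,PX}. Polini and Xie proved that a general $x\in I$ preserves $j_0,\ldots,j_{d-2}$ \cite[Theorem 2.5]{PX}, by a comparison with the bigraded coefficients of Ciuperc\u{a} \cite{C}. They also showed that $j_{d-1}$ may change when $T$ is Cohen-Macaulay, and they expressed the change as a coefficient of a difference of two sums of lengths. Under residual conditions, Xie \cite{X} obtained formulas for all the $j_i$, again with correction terms of both signs. To our knowledge, no criterion for the preservation of $j_{d-1}$, or of the series, has been given.

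In Section 2 we show that the missing invariant is the depth of $E=T/W$. First, with no hypothesis on $I$, $M$ or the residue field, a superficial element preserves $j_0,\ldots,j_{d-2}$ if and only if its initial form avoids the finitely many relevant associated primes of $H^1_\m(T)$ (Proposition \ref{exact}). This contains the theorem of Polini and Xie. Next let $x_1,\ldots,x_l$ be general in $I$, and assume that $T$ has grade at least $l$ on the punctured spectrum of $R$. Our main result, Theorem \ref{main}, says that
$$(-1)^{d-l}\big(j_{d-l}(I,M/(x_1,\ldots,x_l)M)-j_{d-l}(I,M)\big)\geq 0,$$
with equality if and only if $\depth M\geq l$ and $\depth E\geq l+1$. The whole series is preserved if and only if $\depth T\geq l$ and $\depth E\geq l+1$. Under the residual conditions of \cite[Theorem 3.4]{PX} we obtain the inequality, and criteria for equality, for every $l\leq d-1$, even when $l$ exceeds the height of $I$.

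One would like the inequality to hold for all ideals, at least when $M$ is Cohen-Macaulay and $x$ is regular. We show that it does not: for monomial ideals in at most three variables the left side takes every integer value (Examples \ref{pos} and \ref{neg}). For completely arbitrary ideals we give an exact formula for the change of $j_{d-1}$ and a way to avoid that change (Proposition \ref{free}), but no depth criterion.

In Section 3 we compute the generalized Hilbert series of ideals of minimal or almost minimal $j$-multiplicity, which accounts for the counterexamples in \cite{PX}. We then prove the vanishing conjecture of Goto, Hong and Vasconcelos \cite{GHV} for amenable partial systems of parameters of unmixed modules.

\section{Generalized Hilbert functions under hyperplane sections}

Let $(R,\m)$ be a Noetherian local ring with residue field $K$, let $I\subseteq\m$ be an ideal, and let $M$ be a finite $R$-module of dimension $d\geq1$. Let $G=\gr_I(R)$, with maximal homogeneous ideal $\M$. For $x\in I$, let $x^*$ be its class in $G_1$. Depths of graded $G$-modules are taken with respect to $\M$, and the zero module has infinite depth. Set
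$$T=T(M)=\gr_I(M),\qquad W=W(M)=\Gamma_\m(T),\qquad E=E(M)=T/W.$$
The {\it generalized Hilbert-Samuel function} and {\it series} are $H_M(t)=\sum_{\nu\leq t}\lambda(W_\nu)$ and $h_M(z)=\sum_{t\geq0}H_M(t)z^t$. For $t\gg0$, $H_M(t)$ agrees with a polynomial
$$P_M(t)=\sum_{i=0}^d(-1)^ij_i(I,M)\binom{t+d-i}{d-i}.$$
We write $\Delta f(t)=f(t)-f(t-1)$.

Given $x_1,x_2,\ldots$ in $I$, put $J_i=(x_1,\ldots,x_i)$, $M^i=M/J_iM$, $T^i=T(M^i)$ and $E^i=E(M^i)$. For a graded $G$-module $L$, $J_iL$ means $(x_1^*,\ldots,x_i^*)L$. The coefficients of $M^l$ are always defined with $d-l$ in place of $d$, even if $\dim M^l>d-l$. When a single element $x$ is under discussion, $\ov M=M/xM$, and $\ov T,\ov W,\ov E$ are the modules attached to $\ov M$.

We begin with a form of Singh's formula in which both correction terms are nonnegative.

\begin{Lemma}\label{singh}
Let $x\in I$ be such that $x^*$ is regular on $T_\p$ for all primes $\p\neq\m$ of $R$. Set
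$$B_t=(I^{t+1}M:_Mx)/I^tM,\qquad C=\Gamma_\m(E/x^*E).$$
Then each $B_t$ has finite length, $x^*$ is regular on $E$, $\ov E=(E/x^*E)/C$, and for all $t\geq0$
$$H_{\ov M}(t)=\Delta H_M(t)+\lambda(B_t)+\sum_{\nu\leq t}\lambda(C_\nu).$$
\end{Lemma}

\demo The modules $B_t$ and $(0:_Tx^*)_t$ are supported at $\m$, and $0:_Ex^*$ is an $\m$-torsion submodule of $E$, hence zero. Multiply by $x$ from $0\to T_t\to M/I^{t+1}M\to M/I^tM\to0$ to the same sequence for $t+1$. The snake lemma gives an exact sequence
$$0\to(0:_Tx^*)_t\to B_{t+1}\to B_t\to(T/x^*T)_{t+1}\to\ov T_{t+1}\to0.$$
Since $x^*$ is regular on $E$, we also have $0:_Tx^*=0:_Wx^*$ and an exact sequence
$$0\to W/x^*W\to T/x^*T\to E/x^*E\to0.$$
Thus both $\ov T$ and $E/x^*E$ are quotients of $T/x^*T$ by $\m$-torsion submodules, and the description of $\ov E$ follows. Computing the length of $\Gamma_\m((T/x^*T)_{t+1})$ from each sequence, we find
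$$\lambda(\ov W_{t+1})=\lambda(W_{t+1})-\lambda(W_t)+\lambda(B_{t+1})-\lambda(B_t)+\lambda(C_{t+1}).$$
Now sum, using $\ov W_0=W_0$ and $B_0=C_0=0$.
\QED

Recall that $x\in I$ is {\it superficial} for $M$ if $x^*$ is injective on $T_t$ for $t\gg0$. By the Artin-Rees lemma one then has, for $t\gg0$,
\begin{equation}\label{sup}
I^{t+1}M:_Mx=I^tM\oplus(0:_Mx),\qquad 0\to T_{t-1}\xrightarrow{x^*}T_t\to\ov T_t\to0\ \text{ exact}.
\end{equation}
We call $x$ {\it strongly superficial} if, in addition, $x^*$ is injective on $H^1_\m(T_t)$ for $t\gg0$.

Fix $y\in\m$ regular on $E$. Then $H^1_\m(T)=H^1_\m(E)$, and
$$D:=0:_{H^1_\m(T)}y\ \cong\ \Gamma_\m(E/yE)$$
is a finite $G$-module of dimension at most $d-1$. Every element of $H^1_\m(T)$ is killed by a power of $y$. Hence $\Ass_GH^1_\m(T)=\Ass_GD$ is finite (compare \cite{BL}), and $x^*$ is injective on $H^1_\m(T_t)$ if and only if it is injective on $D_t$. So $x$ is strongly superficial exactly when $x^*$ avoids the associated primes of $T$ and of $H^1_\m(T)$ that do not contain $G_+$.

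\begin{Proposition}\label{exact}
Let $x$ be superficial for $M$. Let $s$ be the largest value of $\dim G/P$ for $P\in\Ass_GH^1_\m(T)$ with $x^*\in P$, and let $s=0$ if there is no such $P$. Then $j_i(I,\ov M)=j_i(I,M)$ for $i<d-1-s$. If $s>0$, then
$$(-1)^i\big(j_i(I,\ov M)-j_i(I,M)\big)>0\quad\text{for } i=d-1-s.$$
In particular, $x$ preserves $j_0,\ldots,j_{d-2}$ if and only if it is strongly superficial.
\end{Proposition}

\demo Let $L=0:_{H^1_\m(T)}x^*$. By (\ref{sup}), for $t\gg0$ there is an exact sequence
$$0\to W_{t-1}\to W_t\to\ov W_t\to L_{t-1}\to0.$$
So a high truncation $L'$ of $L$ is a finite $G$-module killed by a power of $\m$. Apart from $\M$, its associated primes are those of $H^1_\m(T)$ that contain $x^*$. Its Hilbert polynomial is therefore zero if $s=0$, and has degree $s-1$ and positive leading coefficient if $s>0$. Up to a shift this polynomial is $\Delta(P_{\ov M}-\Delta P_M)$. Since $s\leq d-1$, the assertions follow by comparing coefficients.
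\QED

Regularity of $x^*$ is not enough. In $R=K[[u,v]]$ take $I=v\m$ and $x=v(v+u^n)$. Then $I^{t+1}:x=I^t$ for all $t$, and $W_t\cong\m^{t-1}/\m^{t+1}$ for $t\geq1$, so $j_0(I,R)=2$. On the other hand $j_0(I,R/xR)=e(I,R/(v+u^n))=n+1$.

From now on $K$ is infinite. If $I=(a_1,\ldots,a_\mu)$, the elements $x_i=\sum_j\alpha_{ij}a_j$, $1\leq i\leq l$, are {\it general} if the residues of the $\alpha_{ij}\in R$ lie in a suitable dense open subset of $K^{l\mu}$.

\begin{Lemma}\label{general}
If $x_1,\ldots,x_l$ are general in $I$, then $x_{i+1}$ is strongly superficial for $M^i$ for $0\leq i<l$.
\end{Lemma}

\demo We first recall why, for any finite graded $G$-module $L$, general elements make $x_{i+1}^*$ injective on $(L/J_iL)_t$ for $t\gg0$. Let a variable $U_j$ act as $a_j^*$. Then $L'=\gr_\m(L)$ is a finite module over a polynomial ring $K[Y,U]$. After inverting any one $U_j$, the generic forms $\sum_jZ_{ij}U_j$ are successively nonzerodivisors on $L'[Z]$. By generic freeness over $K[Z]$, so are their general specializations $\ell_i$ on $L'$. Hence $\ell_{i+1}$ is injective on $L'/(\ell_1,\ldots,\ell_i)L'$ in large $U$-degree. If a map of finite $R$-modules has injective $\m$-adic associated graded map, then it is injective and $\gr_\m$ commutes with its cokernel. The assertion follows by induction on $i$.

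Apply this to $L=T\oplus E\oplus E/yE$. We show by induction on $i$ that, for $t\gg0$,
$$T^i_t=(T/J_iT)_t,\qquad E^i_t=(E/J_iE)_t,\qquad y\text{ is regular on }E^i_t.$$
Assume this for $i$. Then $x_{i+1}$ is superficial for $M^i$. For $t\gg0$ the kernel of $y$ on $H^1_\m(T^i_t)$ embeds in $(E/(yE+J_iE))_t$, where $x_{i+1}^*$ is injective. So $x_{i+1}$ is strongly superficial. The first equality for $i+1$ follows from (\ref{sup}). The snake lemma shows that $y$ is regular on $(E/J_{i+1}E)_t$ for $t\gg0$. This module is a quotient of $T^{i+1}_t$ by a submodule of finite length, so it equals $E^{i+1}_t$.
\QED

By Proposition \ref{exact} and Lemma \ref{general}, for general $x_1,\ldots,x_l$ and $l\leq d$ the polynomial $P_{M^l}-\Delta^lP_M$ is a constant. Equivalently, $j_i(I,M^l)=j_i(I,M)$ for $i<d-l$. The constant is
$$\delta_l=(-1)^{d-l}\big(j_{d-l}(I,M^l)-j_{d-l}(I,M)\big).$$
The next result requires no hypothesis on $I$ or $M$.

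\begin{Proposition}\label{free}
Let $x$ be strongly superficial for $M$.
\begin{itemize}
\item[(a)] With $T'_t=(I^{t+1}M:_Mx)/(I^{t+2}M:_Mx)$, one has
$$\delta_1=\lambda({\rm coker}(W\to\ov W))+\sum_{t\geq0}\big[\lambda(W_t)-\lambda(\Gamma_\m(T'_t))\big],$$
where almost all summands vanish.
\item[(b)] There is an $s_0$, independent of $x$, such that $h_{I^sM/xI^sM}(z)=(1-z)h_{I^sM}(z)$ for all $s\geq s_0$.
\end{itemize}
\end{Proposition}

\demo (a) For $t\geq1$ the sequence $0\to T'_{t-1}\xrightarrow{x}T_t\to\ov T_t\to0$ is exact. For $t\gg0$ we have $T'_t\cong T_t$ by (\ref{sup}), and $W_t\to\ov W_t$ is onto. Apply $\Gamma_\m$ and sum the lengths.

(b) Choose $s_0$ so that $\Gamma_{G_+}(T\oplus D)$ vanishes in degrees $\geq s_0$. For $s\geq s_0$, $x^*$ is regular on $T(I^sM)=T_{\geq s}(s)$ and on $H^1_\m(T(I^sM))$. Hence
$$0\to T(I^sM)(-1)\to T(I^sM)\to T(I^sM/xI^sM)\to0$$
is exact, and it stays exact under $\Gamma_\m$.
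\QED

Part (c) of the next lemma plays the role of Sally's machine \cite[Lemma 2.2]{HM} for the module $E$.

\begin{Lemma}\label{depth}
Let $L$ be a finite nonnegatively graded $G$-module, $\xi\in G_1$, $Z=0:_L\xi$ and $k\geq1$.
\begin{itemize}
\item[(a)] If $\depth Z\geq k$ and $\depth L/\xi L\geq k-1$, then $\depth L\geq k$.
\item[(b)] If $\depth Z\geq k+1$ and $\depth L\geq k$, then $\depth L/\xi L\geq k-1$.
\item[(c)] If $\Gamma_\m(L)=0$, $\depth Z\geq3$ and $H^1_\M(L/\xi L)=0$, then $\depth L\geq2$.
\end{itemize}
\end{Lemma}

\demo Let $Q=L/Z$. We use the exact sequences
$$0\to Z\to L\to Q\to0,\qquad 0\to Q(-1)\xrightarrow{\xi}L\to L/\xi L\to0.$$
Part (b) is the depth lemma. In (a), for $p<k$ both maps $H^p_\M(Q)(-1)\to H^p_\M(L)\to H^p_\M(Q)$ are injective. Their composite is multiplication by $\xi$ on an $\M$-torsion module, so both modules vanish.

In (c), $H^1_\M(L)\cong H^1_\M(Q)$, so $\xi:H^1_\M(L)_{t-1}\to H^1_\M(L)_t$ is onto for every $t$. Choose $y'\in\m$ regular on $L$. Its kernel on $H^1_\M(L)$ is $H^0_\M(L/y'L)$, which vanishes in negative degrees. As $y'$ has degree zero, $H^1_\M(L)$ also vanishes in negative degrees. Hence it is zero.
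\QED

We will work under either of the following conditions.
\begin{itemize}
\item[(P$_l$)] For every prime $\p\neq\m$ of $R$, $G_+$ has grade at least $l$ on $T_\p$; that is, $H^i_{G_+}(T)_\p=0$ for $i<l$.
\item[(AN)] $M$ is Cohen-Macaulay, $\depth M/IM\geq1$, and $I$ satisfies $G_d$ and $AN^-_{d-2}$ on $M$.
\end{itemize}
Condition (P$_l$) holds if $\lambda(M/IM)<\infty$. It also holds if $I$ is generated by an $M_\p$-regular sequence of length at least $l$ at each $\p\neq\m$ in $\Supp M/IM$. Condition (AN) is the standing hypothesis of \cite[Theorem 3.4]{PX}, without the assumption on the analytic spread. We use only the following consequences of $G_d$ and $AN^-_{d-2}$, for general $x_1,\ldots,x_{d-1}$ (see \cite[Lemma 3.1]{PX1} and the definitions given there).
\begin{itemize}
\item[(R1)] $IM_\p=J_iM_\p$ if $\p\in\Supp M/IM$ and $\dim M_\p\leq i\leq d-1$.
\item[(R2)] $M/(J_iM:_MI)$ is zero or Cohen-Macaulay for $i\leq d-2$.
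\end{itemize}

Put $Z^i=0$ under (P$_l$) and $Z^i=\Gamma_I(M^i)$ under (AN). In both cases set
$$N^i=M^i/Z^i,\qquad B^i_t=(I^{t+1}N^i:_{N^i}x_{i+1})/I^tN^i,\qquad C^i=\Gamma_\m(E^i/x_{i+1}^*E^i).$$

\begin{Lemma}\label{step}
Assume {\rm(P$_l$)}, or assume {\rm(AN)} and $l\leq d-1$. For general elements and $0\leq i<l$ the following hold.
\begin{itemize}
\item[(a)] $\depth Z^i\geq d-i$, and $0\to Z^i\to T^i\to T(N^i)\to0$ is exact, with $Z^i$ in degree zero.
\item[(b)] The annihilator of $x_{i+1}^*$ in $T(N^i)$ has finite length, and its annihilator in $E^i$ is $Z^i$.
\item[(c)] $C^i$ has finite length, $E^{i+1}=(E^i/x_{i+1}^*E^i)/C^i$, and for $t\geq0$
$$H_{M^{i+1}}(t)=\Delta H_{M^i}(t)+\lambda(B^i_t)+\sum_{\nu\leq t}\lambda(C^i_\nu).$$
\end{itemize}
\end{Lemma}

\demo Assume (P$_l$). The annihilator of $x_1^*$ lies in $\Gamma_{G_+}(T)$, so $x_1^*$ is regular on $T_\p$ for $\p\neq\m$. Then $T^1_\p=(T/x_1^*T)_\p$, and $M^1$ satisfies (P$_{l-1}$). Thus Lemma \ref{singh} applies at every step. Moreover, $C^i$ is the kernel of $x_{i+1}^*:H^1_\m(T^i)(-1)\to H^1_\m(T^i)$, so it vanishes in large degrees by Lemma \ref{general}. This proves the lemma in the first case.

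Assume (AN). Following \cite[1.7]{U}, we show by induction that $\depth M^i\geq d-i$ and $Z^i\cap IM^i=0$ for $i\leq d-1$. If $\depth M^i\geq d-i$, every $\p\in\Ass M^i$ has $\dim R/\p\geq d-i$, hence $\dim M_\p\leq i$. By (R1), $Z^i\cap IM^i$ has no associated prime, so it is zero.

Now let $i\leq d-2$ and write $x=x_{i+1}$. Since $x$ is superficial, $Z^i=0:_{M^i}I=0:_{M^i}x$. The associated primes of $N^i$ are among those of $M^i$, so (R2) gives $\depth N^i\geq d-i$. Hence $\depth Z^i\geq d-i$, and the exact sequence $0\to N^i\xrightarrow{x}M^i\to M^{i+1}\to0$ gives $\depth M^{i+1}\geq d-i-1$. This completes the induction and proves (a).

We have shown that $(J_kM:_Mx_{k+1})\cap IM=J_kM$ for $k\leq d-2$. As for any $d$-sequence \cite{Hu}, this implies, with $J=J_{d-1}$,
$$J_kM\cap J^{t+1}M=J_kJ^tM\qquad(k\leq d-1,\ t\geq0).$$
Indeed, use descending induction on $k$ and induction on $t$. For $t\geq1$, an element of the left side can be written $b+x_{k+1}c$ with $b\in J_kJ^tM$ and $c\in J^tM$, and then $c\in J_kM\cap J^tM=J_kJ^{t-1}M$.

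At a prime $\p\neq\m$ of $\Supp M/IM$ we have $IM_\p=JM_\p$. The case $k=i+1$ shows that $I^{t+1}M^i:x=I^tM^i+Z^i$ locally at $\p$. Since $Z^i\cap IM^i=0$, it follows that $x^*$ is regular on $T(N^i)_\p$. So Lemma \ref{singh} applies to $N^i$ and $x$.

It remains to compare $N^i$ with $M^i$, and $N^i/xN^i$ with $M^{i+1}$. In each pair the associated graded modules agree in positive degrees, because $Z^i\cap IM^i=0$ and $Z^{i+1}\cap IM^{i+1}=0$. In degree zero they are $N^i/IN^i$ and $M/IM$. Neither has $\m$-torsion, by the exact sequence $0\to Z^i\to M/IM\to N^i/IN^i\to0$ and $\depth Z^i\geq2$. Thus the two modules in each pair have the same generalized Hilbert function, and $E(N^i)=E^i/Z^i$. Also, $E^i/x^*E^i$ and $E(N^i)/x^*E(N^i)$ agree in positive degrees and have the same $\m$-torsion. Since $x$ is strongly superficial for $N^i$, parts (b) and (c) follow from Lemma \ref{singh} as in the first case.
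\QED

We can now prove the main theorem. Write $b_i(z)=\sum_t\lambda(B^i_t)z^t$ and $c_i(z)=\sum_t\lambda(C^i_t)z^t$.

\begin{Theorem}\label{main}
Let $1\leq l\leq d$ and let $x_1,\ldots,x_l$ be general in $I$. Then $j_i(I,M^l)=j_i(I,M)$ for $i<d-l$. Assume further that {\rm(P$_l$)} holds, or that {\rm(AN)} holds and $l\leq d-1$.
\begin{itemize}
\item[(a)] One has
$$\frac{h_{M^l}(z)}{(1-z)^l}=h_M(z)+\sum_{i=0}^{l-1}\left(\frac{b_i(z)}{(1-z)^{i+1}}+\frac{c_i(z)}{(1-z)^{i+2}}\right)$$
and
$$(-1)^{d-l}\big(j_{d-l}(I,M^l)-j_{d-l}(I,M)\big)=\lambda(0:_{N^{l-1}}x_l)+\lambda(C^{l-1})\geq0.$$
\item[(b)] Under {\rm(P$_l$)}, or under {\rm(AN)} with $l\leq d-2$,
$$j_{d-l}(I,M^l)=j_{d-l}(I,M)\iff\depth M\geq l\ \text{ and }\ \depth E\geq l+1.$$
Under {\rm(AN)} with $l=d-1$, equality holds if and only if $E_1=J_{d-1}E_0$. In every case, equality forces $C^0=\cdots=C^{l-1}=0$.
\item[(c)] The series $b_0,\ldots,b_{l-1}$ all vanish if and only if $\depth T\geq l$. Consequently, $h_{M^l}(z)=(1-z)^lh_M(z)$ if and only if $\depth T\geq l$ and $j_{d-l}(I,M^l)=j_{d-l}(I,M)$.
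\end{itemize}
\end{Theorem}

\demo The first assertion was noted after Lemma \ref{general}.

(a) Lemma \ref{step}(c) says that $h_{M^{i+1}}=(1-z)h_{M^i}+b_i+c_i/(1-z)$, and the first formula follows. For the second, take $i=l-1$ and $t\gg0$ in that lemma. Then $B^{l-1}_t\cong0:_{N^{l-1}}x_l$ by (\ref{sup}), and $\Delta P_{M^{l-1}}=\Delta^lP_M$.

(b) We first check that $0:_{N^{l-1}}x_l=0$ if and only if $\depth M\geq l$. Under (AN) both statements are true. Under (P$_l$), each $0:_{M^i}x_{i+1}$ has finite length, so $\depth M\geq l$ makes $x_1,\ldots,x_l$ a regular sequence. Conversely, suppose that $x_l$ is regular on $M^{l-1}$. The module $\Gamma_\m(M^i)/x_{i+1}\Gamma_\m(M^i)$ embeds in $\Gamma_\m(M^{i+1})$. By Nakayama's lemma all $M^i$ with $i<l$ have positive depth, and the sequence is regular.

It remains to decide when $C^{l-1}=0$. Since $C^i$ has finite length, $C^i=0$ if and only if $\depth E^i/x_{i+1}^*E^i\geq1$, and
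$$H^1_\M(E^i/x_{i+1}^*E^i)=H^1_\M(E^{i+1}).$$
By Lemma \ref{step}, the annihilator $Z^i$ of $x_{i+1}^*$ in $E^i$ has depth at least $l-i+1$. Its depth is at least $l-i+2$ unless we are in the case (AN) with $l=d-1$.

Suppose that $C^{l-1}=0$. Lemma \ref{depth}(a) gives $\depth E^{l-1}\geq2$. If $i\leq l-2$ and $\depth E^{i+1}\geq2$, then Lemma \ref{depth}(c) gives $\depth E^i\geq2$, and Lemma \ref{depth}(b) gives $C^i=0$. So all $C^i$ vanish and $E^{i+1}=E^i/x_{i+1}^*E^i$. Descending induction with Lemma \ref{depth}(a) now yields $\depth E^i\geq l-i+1$. In particular, $\depth E\geq l+1$.

Conversely, suppose that $\depth E\geq l+1$, and exclude the case (AN) with $l=d-1$. Ascending induction with Lemma \ref{depth}(b) gives $C^i=0$ and $\depth E^{i+1}\geq l-i$ for all $i<l$.

In the excluded case, (R1) shows that the components of $E/J_{d-1}E$ of positive degree have finite length. Hence
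\begin{equation}\label{last}
C^{d-2}=(E^{d-2}/x_{d-1}^*E^{d-2})_{\geq1}.
\end{equation}
This is a quotient of $(E/J_{d-1}E)_{\geq1}$, and equals it when $C^0=\cdots=C^{d-3}=0$. By what was proved above, $C^{d-2}=0$ if and only if $(E/J_{d-1}E)_{\geq1}=0$. As $E$ is generated in degree zero, this means $E_1=J_{d-1}E_0$.

(c) We have $b_i=0$ if and only if $x_{i+1}^*$ is regular on $T(N^i)$. By Lemma \ref{step}(b), this is equivalent to $\depth T(N^i)\geq1$. When it holds, the sequence
$$0\to T(N^i)(-1)\to T^i\to T^{i+1}\to0$$
is exact, so $0:_{T^i}x_{i+1}^*=Z^i$ and $T^{i+1}=T^i/x_{i+1}^*T^i$. If all $b_i$ vanish, descending induction with Lemma \ref{depth}(a) gives $\depth T^i\geq l-i$. Conversely, if $i<l$ and $\depth T^i\geq l-i$, then $\depth T(N^i)\geq1$ by Lemma \ref{step}(a). So $b_i=0$, and $\depth T^{i+1}\geq l-i-1$ by Lemma \ref{depth}(b). This proves the first statement.

All terms of the sum in (a) are power series with nonnegative coefficients. Thus the series is preserved exactly when all $b_i$ and $c_i$ vanish. Now apply (b).
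\QED

The next two examples show that $\delta_1$ takes every nonzero integer value for monomial ideals in power series rings.

\begin{Example}\label{pos}{\rm
Let $R=K[[u,v]]$, $\a=(u^n,v)$ and $I=v^2\a$, with $n\geq1$. Set $S=R/(v^2)$. From $T_t\cong\a^t/v^2\a^{t+1}$ we get $E\cong\bigoplus_t\a^tS$. A general element of $I$ is $x=v^2\xi$ with $\a=(\xi,v)$. The form $x^*$ is regular on $G$ and acts on $E$ as $\xi$. Since $\a^2S=\xi\a S$, the module $C^0$ is $\a S/\xi S$, of length $n$. Therefore $\delta_1=n$, that is, $j_1(I,R/xR)=j_1(I,R)-n$. In particular, the inequality in \cite[Remark 2.6]{PX} needs the factor $(-1)^{d-1}$.
}\end{Example}

\begin{Example}\label{neg}{\rm
Let $A=K[[w]]$, $R=A[[u,v]]$, $\n=(u,v)$ and
$$I=(v^7,\ u^2v^5,\ w^nu^3v^4,\ u^4v^3,\ u^6v,\ u^7),\qquad n\geq1.$$
We claim that $\delta_1=-n$. One has $I\n=\n^8$, so $\n^{7t+1}\subseteq I^t\subseteq\n^{7t}$. The $A$-module $I^t/\n^{7t+7}$ is torsion-free. Hence $W_t$ is the $A$-torsion of $F_{t+1}$, where $F_t=\n^{7t}/I^t$.

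Index the monomials of degree $7t$ in $u,v$ by the exponent of $u$. Then $F_1\cong A^2\oplus A/(w^n)$. For $t\geq2$, the sums of $t$ elements of $\{0,2,4,6,7\}$ are all the integers in $[0,7t]$ except $1,3,5$. The exponents $3$ and $5$ occur in $I^t$ with coefficient $w^n$, and $1$ does not occur. So $F_t\cong A\oplus(A/(w^n))^2$ and $\Delta P_R=2n$.

The $\n$-initial form $\xi$ of a general $x\in I$ is monic in $v$ up to a unit. Thus $\gr_\n(\ov R)=A[u,v]/(\xi)$ is $A$-free. As before, $\ov W_t$ is the $A$-torsion of $\ov F_{t+1}$, where $\ov F_t=\n^{7t}\ov R/I^t\ov R$. Clearly $\ov F_1=F_1$. For $t\geq2$, $\ov F_t$ is spanned by the monomials with exponent of $v$ at most $6$. These have exponent of $u$ at least $8$, so they lie in $I^t$ and $\ov F_t=0$. Hence $P_{\ov R}=n$ and $\delta_1=-n$.

Maximal analytic spread does not restore the inequality. Over $R'=R[[z]]$ take the ideal $(I,z)$ and the Cohen-Macaulay module $R'/(z)\oplus R'/(w)$. The ideal is an ideal of definition on the second summand, which contributes $0$ to $\delta_1$. So the analytic spread is $3=d$, and still $\delta_1=-n$.
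}\end{Example}

\section{Applications of the main theorem}

We first compute the generalized Hilbert series under (AN). Let $d\geq2$, let $x_1,\ldots,x_{d-1}$ be general in $I$, and let $N=M/(J_{d-1}M:_MI^\infty)$. By (R1), $N/IN$ has finite length. Write $h_M(z)=p(z)/(1-z)^{d+1}$ and
$$g(z)=(1-z)\sum_{t\geq1}\lambda(I^tN/I^{t+1}N)z^t,\qquad
\gamma(z)=\sum_{t\geq1}\lambda(E_t/J_{d-1}E_{t-1})z^t.$$

\begin{Theorem}\label{shape}
Assume {\rm(AN)} and $\depth T\geq d-1$. Then $\gamma$ is a polynomial and
$$p(z)=g(z)-\sum_{i=0}^{d-2}(1-z)^{d-1-i}c_i(z).$$
Moreover, $p(z)=g(z)-(1-z)\gamma(z)$ if and only if $\depth E\geq d-1$.
\end{Theorem}

\demo The proof of Lemma \ref{step} shows that $IM^{d-1}\cong IN$. Also $\Gamma_\m(M/IM)=0$, so $h_{M^{d-1}}=g/(1-z)^2$. The formula for $p$ now follows from Theorem \ref{main}(a) and (c).

Since the $C^i$ have finite length, (\ref{last}) shows that $\gamma$ is a polynomial and that $c_{d-2}\leq\gamma$ coefficientwise. If $d=2$, then $c_0=\gamma$ and $\depth E\geq1$, so we may assume $d\geq3$. If $\depth E\geq d-1$, then $c_i=0$ for $i\leq d-3$ by Theorem \ref{main}(b), and $c_{d-2}=\gamma$.

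Conversely, suppose that $\sum_i(1-z)^{d-2-i}c_i=\gamma$. Setting $z=1$ gives $c_{d-2}(1)=\gamma(1)$, hence $c_{d-2}=\gamma$. Cancel this term, divide by $1-z$ and set $z=1$ again to get $C^{d-3}=0$. Theorem \ref{main} with $l=d-2$ gives $\depth E\geq d-1$.
\QED

Suppose that (AN) holds and that $I$ has analytic spread $d$ and minimal or almost minimal $j$-multiplicity $j$ on $M$. Then $\depth T\geq d-1$ by the main results of \cite{PX1}. The one-dimensional series recalled in \cite[Section 3]{PX} give $g=jz$ in the first case, and $g=(j-1)z+z^s$ with $s\geq2$ in the second. So Theorem \ref{shape} describes the series without the intersection conditions of \cite[Theorem 3.4]{PX}. For instance, in the minimal case with $\depth E\geq d-1$,
$$h_M(z)=\frac{jz-(1-z)\gamma(z)}{(1-z)^{d+1}},$$
and the numerator has the expected shape $\varepsilon_0z+\varepsilon_1z^2$ if and only if $E_2=J_{d-1}E_1$.

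\begin{Example}{\rm
The Macaulay2 computations in \cite{PX} can be read as follows. In \cite[Example 3.2]{PX} one has $d=5$, and the series survives three sections. Hence $\depth E\geq4$, and
$$z+z^2+z^3+z^4=4z-(1-z)(3z+2z^2+z^3)$$
identifies $\gamma$. In \cite[Example 3.3]{PX} one has $d=4$, $\delta_1=0$ and $\delta_2=3$. Hence $\depth E=2$, although $T$ is Cohen-Macaulay. Here $c_0=0$, $c_1=3z^2$ and $c_2=3z$:
$$4z+z^2+6z^3-3z^4=(7z+z^2)-3z(1-z)-3z^2(1-z)^2.$$
}\end{Example}

We turn to the second application. A partial system of parameters $\mathbf x=x_1,\ldots,x_r$ of $M$ is {\it amenable} if the Koszul homology $H_1(\mathbf x;M)$ has finite length. For $I=(\mathbf x)$ one has $\dim W\leq r$, and as in \cite{GHV} we write
$$P_M(t)=\sum_{i=0}^r(-1)^i\,\mathbf j_i(\mathbf x;M)\binom{t+r-i}{r-i}.$$
Recall that $M$ is {\it unmixed} if $\dim\widehat R/P=d$ for all $P\in\Ass\widehat M$. Goto, Hong and Vasconcelos studied amenable $d$-sequences. They conjectured that the vanishing of $\mathbf j_1$ forces $\mathbf x$ to be a regular sequence, and proved special cases (see \cite{GHV} and the survey \cite{HoM}). For rings and full systems of parameters this is the theorem of \cite{GGHOPV}, whose induction we follow. The new point is the passage from $r=2$ to $r=1$, where $\mathbf j_1$ is the last coefficient of the section. We assume neither that $\mathbf x$ is a $d$-sequence nor that $\dim W=r$, and the residue field is arbitrary.

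\begin{Theorem}\label{ghv}
Let $\mathbf x=x_1,\ldots,x_r$, $r\geq1$, be an amenable partial system of parameters of $M$. Then $\mathbf j_1(\mathbf x;M)\leq0$. If $M$ is unmixed, then $\mathbf j_1(\mathbf x;M)=0$ if and only if $\mathbf x$ is a regular sequence on $M$.
\end{Theorem}

\demo We may assume that $R$ is complete with infinite residue field. If $\mathbf x$ is regular, then $T=(M/IM)[X_1,\ldots,X_r]$ and $\mathbf j_1=0$. In general, $\mathbf x$ is regular on $M_\p$ for each $\p\neq\m$ in $\Supp M/IM$. So the surjection $(M/IM)[X_1,\ldots,X_r]\to T$ has $\m$-torsion kernel. Therefore (P$_r$) holds, $E\cong E_0[X_1,\ldots,X_r]$, and $\depth E\geq r+1$. We use induction on $r$.

Let $r=1$ and $x=x_1$. In Lemma \ref{singh} we have $C=0$, the function $H_{\ov M}$ is constant, and $B_t\cong(0:_Mx)/((0:_Mx)\cap x^tM)$. Hence
$$\lambda(W_t)-\mathbf j_0=\lambda((0:_Mx)\cap x^tM)=\lambda((0:_Mx^{t+1})/(0:_Mx^t)).$$
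Summing over $t$ gives $\mathbf j_1=-\lambda(0:_Mx^\infty)$, which proves both claims.

Let $r\geq2$. Factoring out $\Gamma_\m(M)$ changes $P_M$ by a constant and so does not change $\mathbf j_1$. Thus we may assume $\depth M>0$, as is automatic for unmixed $M$. Replace $\mathbf x$ by general generators of $I$. Then $x_1$ is regular on $M$, and $\mathbf x'=x_2,\ldots,x_r$ is an amenable partial system of parameters of $M^1$. Theorem \ref{main}(b) gives $P_{M^1}=\Delta P_M$. Hence
$$\mathbf j_1(\mathbf x;M)=\mathbf j_1(\mathbf x';M^1)\leq0.$$
If $r=2$ and equality holds, then $x_2$ is regular on $M^1$ by the case $r=1$.

Finally, let $r\geq3$, let $M$ be unmixed, and let $\mathbf j_1=0$. Write $R$ as a quotient of a regular local ring $S$ and put $c=\dim S-d$. By unmixedness, ${\rm Ext}^i_S(M,S)$ has codimension at least $i+1$ for $i>c$. By local duality, $H^1_\m(M)$ has finite length. Also, a prime $\p$ of height $h$ in $S$ with $\depth M_\p=1<\dim M_\p$ is minimal in the support of ${\rm Ext}^{h-1}_S(M,S)$. So there are finitely many such primes, and the general element $x_1$ avoids those that do not contain $I$.

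Let $\p\neq\m$ be an associated prime of $M^1$. Then $\depth M_\p=1<r$, so $I\not\subseteq\p$. Hence $\dim M_\p=1$ and $\dim R/\p=d-1$. Thus $M'=M^1/\Gamma_\m(M^1)$ is unmixed. Since $r-1\geq2$, we have $\mathbf j_1(\mathbf x';M')=0$. By induction $\mathbf x'$ is regular on $M'$, so $H^1_\m(M^1)=H^1_\m(M')=0$. Multiplication by $x_1$ is then surjective on $H^1_\m(M)$, which has finite length and must vanish. It follows that $\Gamma_\m(M^1)=0$. So $M^1=M'$, and $\mathbf x$ is a regular sequence on $M$.
\QED

Amenability cannot be omitted. For the module $M=(u,v)$ over $K[[u,v,w]]$ and $\mathbf x=u,v$ one has $W=0$, but $\mathbf x$ is not regular on $M$.

\end{document}
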